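\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}

\title{Burnside keis classify links up to 3--moves\\ through welded diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Montesinos--Nakanishi 3--move conjecture is false, and one would like to know what replaces it. We give a complete answer when the intermediate diagrams are allowed to be welded: two links are then related by 3--moves if and only if their third Burnside keis are isomorphic. Hence this equivalence is decidable, and there are finitely many classes with a given number of Fox 3--colorings. Every link with at most 81 colorings reduces to a trivial link in this sense, and the bound is sharp. We also answer a question of Przytycki by showing that the 2--parallel of the Borromean rings is not 3--move equivalent to the Chen link with an extra trivial component. The classification through classical diagrams alone remains open.
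\end{abstract}

\noindent{\small\textbf{AMS Classification numbers}\quad Primary: 57K10\quad Secondary: 57K12, 20N05

\noindent\textbf{Keywords}\quad Link, welded link, 3--move, Fox coloring, Burnside group, kei, Hall triple system, commutative Moufang loop, Borromean rings, Montesinos--Nakanishi conjecture}

\bigskip

A 3--move inserts or removes three half-twists between two adjacent strands of an unoriented link diagram. The problem of deciding which links are related by such moves grew out of the following guess, made by Nakanishi in 1981.

\begin{conjecture}[Montesinos--Nakanishi; \cite{Kir}, Problem 1.59(1)]\label{conj}
Every link is 3--move equivalent to a trivial link.
\end{conjecture}

D\k{a}bkowski and Przytycki \cite{DP1} disproved it with the Burnside group $B_L(3)$, the largest quotient of exponent 3 of the fundamental group of the double branched cover. They gave two counterexamples. One is the closure $\hat\gamma$ of the braid $\gamma=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$, which is 3--move equivalent to Chen's link of 20 crossings. The other is the 2--parallel $L_{2BR}$ of the Borromean rings.

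Their method was developed further in \cite{DP2,DIP,NP,MWY}. In the positive direction there are results for links that are small or of a special form: closed 5--braids \cite{Ch}, 3--algebraic links \cite{PT}, and links with at most 20 crossings \cite{BBG}. As far as we know, no invariant has been shown to be complete for arbitrary links.

The Burnside obstructions extend to welded links, as Miyazawa, Wada and Yasuhara observed \cite{MWY}. Graff \cite{Gr} has studied a welded form of the related 4--move conjecture. Recall that a \emph{welded link} \cite{FRR} is a virtual link diagram \cite{Ka} taken up to the classical and virtual Reidemeister moves and one further move, in which a strand passes over a virtual crossing. Call two unoriented welded links \emph{w--equivalent} if they are related by these moves and 3--moves. Links with diagrams free of virtual crossings will be called \emph{classical}.

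We show below that a single finite invariant, the third Burnside kei, classifies classical links up to w--equivalence (Theorem \ref{main}). We deduce that Conjecture \ref{conj} holds up to w--equivalence for all links with at most 81 Fox 3--colorings (Theorem \ref{small}). Finally we use the invariant to separate the two original counterexamples (Theorem \ref{bor}).

\begin{remark}\label{scope}
Classical links that are 3--move equivalent are w--equivalent. We do not claim the converse: the sequences of moves constructed here pass through diagrams with virtual crossings. For the classical problem, Theorem \ref{main} says that every 3--move invariant which extends to one of welded links is a function of the Burnside kei. Theorem \ref{bor} is a negative statement, so it holds in both settings.
\end{remark}

The invariant was introduced by D\k{a}bkowski, Ishiwata and Przytycki \cite{DIP} and studied by Niebrzydowski and Przytycki \cite{NP}.

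\begin{definition}\label{kei}
A \emph{commutative kei} is a nonempty set with an operation $*$ such that
\[
a*a=a,\qquad (a*b)*b=a,\qquad (a*b)*c=(a*c)*(b*c),\qquad a*b=b*a .
\]
The \emph{(third) Burnside kei} $Q_L$ of a welded link $L$ is the commutative kei generated by the arcs of a diagram, with a relation $x*y=z$ for each classical crossing. Here $y$ is the overpass, $x$ and $z$ are the underpasses, and virtual crossings do not break arcs.

A commutative kei has \emph{positive deficiency} if it has a finite presentation, as a commutative kei, with fewer relations than generators.
\end{definition}

The first three axioms make $Q_L$ an invariant of welded links, and the fourth makes it invariant under 3--moves. The trivial link of $n$ components gives the free commutative kei $\bar Q(n,3)$. Every vector space over $\Z_3$ is a commutative kei under $a*b=-a-b$, and homomorphisms between such keis are the affine maps. A Fox 3--coloring of $L$ is a homomorphism $Q_L\to\Z_3$. We always count the constant colorings.

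We shall work with the corresponding groups, writing $u^g=g^{-1}ug$. For a finite set $X$ put
\[
F(X)=\langle X\mid x^2=1,\ (x^gy^h)^3=1\quad\text{for all }x,y\in X\text{ and all words }g,h\rangle .
\]
Let $F^+(X)$ be the subgroup of words of even length. The conjugates of the generators form a commutative kei $D(X)$ under $a*b=bab=aba$. Since $a^{a*b}=b$, it is a single conjugacy class. If $X\subset X'$, then $F(X)$ is a retract of $F(X')$, and we regard it as a subgroup.

For a commutative kei $Q$, let $G(Q)$ be the group with generators $q\in Q$ and relations $q^2=1$, $qpq=p*q$, and let $G^+(Q)$ be its even subgroup. If $Q$ has the presentation $\langle X\mid p_i=q_i\rangle$, then $G(Q)$ is the quotient of $F(X)$ by the normal closure of the elements $p_iq_i$. The group $G(Q)$ acts on $Q$, and $p*q$ determines $q$ for fixed $p$. So $Q$ embeds in $G(Q)$ as a conjugacy class.

\begin{proposition}\label{basic}\
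\begin{enumerate}
\item[\rm(a)] $F^+(X)$ is a finite 3--group. In particular, finitely generated commutative keis are finite.
\item[\rm(b)] Let $Q$ be a finite commutative kei with $3^{d+1}$ homomorphisms to $\Z_3$. They all factor through one surjection $Q\to\Z_3^d$, and any $d+1$ elements with affinely independent images generate $Q$.
\item[\rm(c)] If $L$ is classical, then $Q_L$ has positive deficiency, and $B_L(3)$ is the largest quotient of $G^+(Q_L)$ of exponent 3.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is a known form of the Bruck--Slaby theorem. Fix $o\in X$. The product $p\cdot q=(p*q)*o$ makes $D(X)$ a finitely generated commutative Moufang loop of exponent 3 \cite[Chapter I]{Ma}. Such a loop is finite and centrally nilpotent, and its multiplication group is a 3--group \cite[Chapters VI and VIII]{Br}. The group $F^+(X)$ acts on $D(X)$ through this multiplication group, with central kernel. So it is nilpotent. It is generated by the finitely many elements $ox$, whose orders divide 3, and (a) follows.

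For (b), fix $o\in Q$ and let $A$ be the Frattini quotient of $G^+(Q)$. The map $q\mapsto oq$ induces a surjection of keis $Q\to A$. A homomorphism $Q\to\Z_3$ induces a homomorphism from $G(Q)$ to the dihedral group of order 6, so it factors through $A$. Thus $A\cong\Z_3^d$. If $q_0,\dots,q_d$ have affinely independent images, the Burnside basis theorem shows that the $q_0q_i$ generate $G^+(Q)$. Then the $q_i$ generate $G(Q)$. They generate $Q$ too, because every element of $Q$ is conjugate to $q_0$.

For (c), take a classical diagram with at least one crossing. It has no more crossings than arcs, and one Wirtinger relation follows from the others. That relation holds in $G(Q')$, where $Q'$ is presented by the other relations, and therefore it holds in $Q'$. Finally, the link group modulo squares of meridians contains the fundamental group of the double branched cover as its even subgroup. We obtain $G(Q_L)$ from it by killing the cubes of certain even elements.
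\end{proof}

We next translate diagrams into labeled graphs. Orient a welded diagram and pass to its Gauss diagram, in which each classical crossing is a signed arrow from the overpass (the tail) to the underpass (the head). The Gauss diagram determines the virtual link \cite{GPV}, and the extra welded move allows adjacent tails to be exchanged.

Take a directed graph with vertex set $X$ that is a disjoint union of cycles, loops being allowed. Label each edge by a word in $X^{\pm1}$, and write $(x,w,y)$ for an edge from $x$ to $y$ with label $w$. Thicken the vertices to intervals. On each edge place one head for every letter of its label, in order. The letter $z^{\epsilon}$ stands for an arrow of sign $\epsilon$ with its tail in the interval $z$. This gives a Gauss diagram, and every welded link arises in this way, with the arcs of a diagram as vertices.

The following operations preserve the welded link. They are standard in the arrow calculus of Meilhan and Yasuhara \cite{MY}.
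\begin{enumerate}
\item[(W1)] Insert or cancel $zz^{-1}$ or $z^{-1}z$ in a label. This is the second Reidemeister move.
\item[(W2)] Replace $(x,w,y)$ by $(x,x^{\pm1}w,y)$. This is the first Reidemeister move.
\item[(W3)] Replace $(x,vw,y)$ by $(x,v,m),(m,w,y)$, where $m$ is a new vertex. This does not change the Gauss diagram.
\item[(W4)] Given an edge $(x,w,y)$, replace a letter $y$ in the label of \emph{another} edge by $w^{-1}xw$. This slides a tail back along $(x,w,y)$, using a second and a third Reidemeister move at each head.
\end{enumerate}

A \emph{code} on $X$ is a disjoint union of cycles with vertex set $X$ whose edges are labeled by elements of $F(X)$, where we now regard $(x,w,y)$ and $(y,w^{-1},x)$ as the same edge. The \emph{relator} of this edge is $x^wy$. It is defined up to conjugation and inversion. For the code of a diagram of $L$, the normal closure of the relators is the kernel of $F(X)\to G(Q_L)$.

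\begin{lemma}\label{codes}
A code determines a w--equivalence class of welded links. This class is unchanged by the following operations and their inverses.
\begin{enumerate}
\item[\rm(C1)] Replace $(x,vw,y)$ by $(x,v,m),(m,w,y)$, where $m$ is a new vertex that occurs in no label.
\item[\rm(C2)] Replace $(x,w,y)$ by $(x,xw,y)$.
\item[\rm(C3)] Multiply the label of one edge by an element of the normal closure of the relators of the other edges.
\item[\rm(C4)] Replace two different edges $(a,v,a')$ and $(b,w,b')$, each read in either direction, by $(a,vc,b')$ and $(b,wc,a')$, where $c=a^v*b^w$.
\end{enumerate}
Operation {\rm(C4)} does not change the relators.
\end{lemma}

\begin{proof}
A positive 3--move on two parallel strands, directed from $a$ to $a'$ and from $b$ to $b'$, replaces them by the edges
\begin{equation}\label{twist}
(a,b,p),\qquad (p,a',b'),\qquad (b,p,a'),
\end{equation}
where $p$ is a new vertex. We first prove that up to w--equivalence the following is allowed.
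\begin{enumerate}
\item[(W5)] Replace a letter $x\in X^{\pm1}$ in a label by $y^{-1}x^{-1}yxy$, for any $y\in X^{\pm1}$.
\end{enumerate}
Take a short piece of the vertex underlying $x$, next to the tail of the given letter, and a disjoint short piece of the vertex underlying $y$. Direct each piece along or against the orientation of the link, according to the exponent of its letter. Choose the first piece so that it points towards the tail. Using virtual crossings, lay the two pieces parallel. The computation that follows is local, so it does not matter whether these directions extend to an orientation.

Insert the twist \eqref{twist} with $a=x$ and $b=y$, so that the given tail lies on $a'$. By (W4) its letter becomes $p^{-1}bp$, and then $b^{-1}a^{-1}bab$. The twist now carries no tails except its own, so a second 3--move removes it. This proves (W5).

With $y=x^{-1}$, operation (W5) replaces $x$ by $x^{-1}$. Hence signs are irrelevant, and so are the orientations of the cycles. For general $y$ it then allows us to insert $(xy)^3$ anywhere.

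Now let $x,y\in X$ and let $g,h$ be words. Insert $gg^{-1}$ just after $x$ and $hh^{-1}$ just before $y$. Subdivide so as to create new edges $(x,g,u)$ and $(v,h^{-1},y)$. Insert $(uv)^3$ at any chosen place in an old label, turn it into $(x^gy^h)^3$ by (W4), and delete the new vertices. Thus labels matter only as elements of $F(X)$, which is the first assertion. Operations (C1), (C2) and (C3) follow from (W3), (W2) and (W4).

For (C4), suppose first that $v=w=1$, and insert \eqref{twist}. As signs and orientations are irrelevant, the directions in which the two edges are read are arbitrary. The relators of the first and third edges give $p=a*b=c$ and $a'=b^c=a$. By (C3) we may change the second edge to $(p,a,b')$, and then the third to $(b,c,a')$. Removing $p$ by (C1) leaves $(a,ba,b')$, which (C2) changes to $(a,c,b')$.

In general, subdivide the two edges to get $(a,v,\bar a),(\bar a,1,a')$ and $(b,w,\bar b),(\bar b,1,b')$. Apply the case just proved, replace $\bar a$ and $\bar b$ in the labels by $a^v$ and $b^w$ using (C3), and remove $\bar a$ and $\bar b$. The relators are unchanged because $a^{vc}=b^w$ and $b^{wc}=a^v$.
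\end{proof}

Call a code \emph{pure} if all its edges are loops. Applied to consecutive edges $(x,v,y)$ and $(y,w,z)$, operation (C4) splits off a loop at $y$. So every code is equivalent to a pure code with the same vertices and relators.

A loop carries more information than its relator, because its label is a longitude. The next lemma shows that this information can be erased when the relator is redundant. The proof uses a 3--move between oppositely directed strands.

\begin{lemma}\label{reset}
Let $N$ be the normal closure of the relators of a pure code on $X$. Suppose that $N$ is already the normal closure of the relators of the loops other than the one at $x$. Then the label of the loop at $x$ may be replaced by any element of $F(X)$ that commutes with $x$ modulo $N$, without changing the w--equivalence class.
\end{lemma}

\begin{proof}
The old and the new code both satisfy the hypothesis, so it is enough to change the label $u$ to $1$. By (C2) we may assume $u\in F^+(X)$. Then $u$ has odd order, so $u=s^2$ for some power $s$ of $u$. In particular $s$ commutes with $x$ modulo $N$. Subdivide the loop as
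\[
(x,1,p),\qquad (p,s,q),\qquad (q,1,m),\qquad (m,s,x).
\]
Apply (C4) to $(x,1,p)$ and $(m,1,q)$. They become $(x,c,q)$ and $(m,c,p)$, where $c=x*m$. Removing $q$ and $p$ leaves the two edges
\[
(x,\,cs^{-1}c,\,m),\qquad (m,s,x).
\]
Modulo the relators of the second edge and of the other loops we have $m=x^{s^{-1}}=x$. Hence $c=x$ and $cs^{-1}c=s^{-1}$ modulo these relators. By (C3) the first edge becomes $(x,s^{-1},m)$, and removing $m$ gives $(x,1,x)$.
\end{proof}

\begin{theorem}\label{main}
Two classical links are w--equivalent if and only if their Burnside keis are isomorphic. More generally, for every commutative kei $Q$ of positive deficiency, the welded links with Burnside kei isomorphic to $Q$ form exactly one w--equivalence class.
\end{theorem}

\begin{proof}
By Proposition \ref{basic}(c) and the invariance of $Q_L$, it suffices to prove the second statement. Let $Q=\langle Y\mid p_i=q_i\rangle$, with fewer relations than generators.

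Choose distinct elements $y_i\in Y$, one for each relation. Take the pure code on $Y$ with label $p_iq_i$ at $y_i$ and label $1$ elsewhere. The relation $(y_i*p_i)*q_i=y_i$ is equivalent to $p_i=q_i$. So this code gives a welded link with Burnside kei $Q$.

Now let $L$ and $L'$ be welded links, with diagrams whose sets of arcs are $X$ and $X'$. Fix identifications of $Q_L$ and $Q_{L'}$ with $Q$. The disjoint union $Z=X\sqcup X'\sqcup Y$ then maps to $Q$. Let $N$ be the kernel of $F(Z)\to G(Q)$.

We enlarge the code of $L$ one vertex at a time. Given $z\in Z\setminus X$, choose $x\in X$ and $g\in F(X)$ such that $x^g$ and $z$ have the same image in $Q$. By (C1), replace an edge $(x,w,y)$ by $(x,g,z)$ and $(z,g^{-1}w,y)$. This is the Tietze transformation that adds the generator $z$ and the relation $z=x^g$. After adding all the vertices and applying (C4), we obtain a pure code on $Z$ for $L$ whose relators normally generate $N$. In the same way we obtain one for $L'$.

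The group $N$ is also normally generated by the $p_iq_i$ together with $|Z|-|Y|$ relators that express the remaining generators in terms of $Y$. These are fewer than $|Z|$ elements. Lemma \ref{exchange} below now shows that $L$ and $L'$ are w--equivalent.
\end{proof}

\begin{lemma}\label{exchange}
Suppose that the relators of two pure codes on $Z$ have the same normal closure $N$, and that $N$ is normally generated by fewer than $|Z|$ elements. Then the two codes determine the same w--equivalence class.
\end{lemma}

\begin{proof}
We use the Steinitz exchange argument. Write $F=F(Z)$ and $F^+=F^+(Z)$, and consider the $\Z_3$--vector space
\[
V=N/[N,F^+]N^3 .
\]
Since $F^+$ is a finite 3--group, a subset of $N$ whose image spans $V$ normally generates $N$. A relator is a product of two involutions, and is inverted by each of them. Hence $F\setminus F^+$ acts on $V$ as $-1$. It follows that a subset normally generates $N$ in $F$ if and only if its image spans $V$. In particular $k=\dim V$ is less than $n=|Z|$.

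A pure code whose relators normally generate $N$ thus gives a spanning list $v_1,\dots,v_n$ of $V$, with one vector for each loop. Call a loop \emph{spare} if its vector lies in the span of the others. By Lemma \ref{reset}, we may give a spare loop any label whose relator lies in $N$. The list still spans $V$ afterwards. Moreover we can give a spare loop any vector we like. Indeed, for $u\in N$ the loop $(z,u,z)$ has relator $u^{-1}u^z$, whose class in $V$ is $-2[u]=[u]$.

Number the loops so that the vectors $v'_1,\dots,v'_k$ of the second code form a basis of $V$. Suppose that $j\le k$ and that the first $j-1$ labels of the first code agree with those of the second. As $n>k$, there is a linear relation among $v_1,\dots,v_n$. As $v_1,\dots,v_{j-1}$ are independent, it involves some $v_i$ with $i\ge j$. So loop $i$ is spare. If $i>j$, relabel loop $i$ so that its vector becomes $v_j$. In either case loop $j$ is now spare, and we give it the label it has in the second code.

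After $k$ such steps the first $k$ labels agree and their vectors span $V$. All the remaining loops are then spare, and we relabel them one by one.
\end{proof}

Write $L\sqcup O$ for $L$ with an extra split trivial component.

\begin{corollary}\label{finite}\
\begin{enumerate}
\item[\rm(a)] A classical link is w--equivalent to a trivial link if and only if its Burnside kei is free.
\item[\rm(b)] The classical links with a given number of Fox 3--colorings fall into finitely many w--equivalence classes.
\item[\rm(c)] There is an algorithm that decides whether two classical links are w--equivalent.
\item[\rm(d)] If $L$ and $L'$ are any welded links with $Q_L\cong Q_{L'}$, then $L\sqcup O$ and $L'\sqcup O$ are w--equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. If $L$ has $3^{d+1}$ colorings, then by Proposition \ref{basic} its kei is a quotient of the finite kei $\bar Q(d+1,3)$. This gives (b). Since $G(Q_L)$ is finite, we can compute $Q_L$ by enumerating consequences of its presentation until a multiplication table closes up and satisfies the axioms and relations. This gives (c). For (d), the component $O$ adds a generator and no relation, so $Q_{L\sqcup O}$ has positive deficiency.
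\end{proof}

We now determine how many colorings a classical link needs before its kei can fail to be free.

\begin{theorem}\label{small}
A classical link with at most $81$ Fox 3--colorings has a free Burnside kei, and so is w--equivalent to a trivial link. This applies to every link whose determinant is not divisible by $81$. The link $\hat\gamma$ has $243$ colorings and is not w--equivalent to a trivial link.
\end{theorem}

\begin{proof}
The last sentence follows from \cite[Remark 2 and Theorem 6]{DP1} and Proposition \ref{basic}(c). If $L$ has $3^{d+1}$ colorings, then $3^d$ divides its determinant, which explains the second sentence.

By Proposition \ref{basic}(b), $Q_L$ is a quotient of $\bar Q(d+1,3)$ and maps onto $\Z_3^d$. For $d\le2$ we have $\bar Q(d+1,3)\cong\Z_3^d$, by a result of Takasaki (see \cite{NP}), and we are done. So let $d=3$, and put $A=\Z_3^3$.

We use the following facts from \cite[Section 2]{NP}; the kei involved goes back to M.~Hall \cite{Ha}. The group $F=F(X)$ with $|X|=4$ has order $2\cdot3^{10}$. Its class $H=D(X)$ is $\bar Q(4,3)$ and has $81$ elements. It can be written as $\Z_3\times A$ with an operation of the form
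\[
(r,a)*(s,b)=(-r-s+c(a,b),\,a*b).
\]
It suffices to lift the surjection $Q_L\to A$ to a homomorphism $Q_L\to H$. Such a lift is onto by Proposition \ref{basic}(b), and $Q_L$ has at most $81$ elements.

Put $\tau(r,a)=(r+1,a)$, so that
\begin{equation}\label{tau}
\tau^r(x)*\tau^s(y)=\tau^{-r-s}(x*y).
\end{equation}
Let $t_x=x\,\tau(x)\in F$. The elements $x,\tau(x),\tau^2(x)$ are the three involutions of a dihedral group of order 6. So $t_x$ has order 3, it depends only on the image of $x$ in $A$, and $\tau^r(x)=xt_x^r$.

By \eqref{tau}, conjugation by $t_x$ acts on $H$ as $\tau^{-1}$ for every $x$. Therefore $t_xt_y^{-1}$ is central. Also $yt_xy=t_{x*y}^{-1}$. Conjugating $t_xt_y^{-1}$ by $y$ now gives $t_xt_yt_{x*y}=1$. Hence the $t_a$, $a\in A$, generate an elementary abelian normal subgroup $K$, and $a\mapsto t_a$ is an affine map $A\to K$.

The group $F/K$ acts on $A$ with central kernel, and its even subgroup acts by translations. That subgroup therefore has class at most 2. It is generated by three elements of order 3, so it has order at most $3^6$. It follows that $|K|\ge3^4$. Consequently the affine map $a\mapsto t_a$ takes an affine basis of $A$ to a linear basis of $K$. In other words, for every affine function $\phi\colon A\to\Z_3$ there is a linear functional on $K$ with $t_a\mapsto\phi(a)$.

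Write $L$ as the closure of an $n$--braid $\beta$. The braid group acts on $n$--tuples in any kei, with generators acting by $(x,y)\mapsto(y,x*y)$. Homomorphisms from $Q_L$ to a commutative kei correspond to tuples fixed by $\beta$. Let $B$ be the linear action of $\beta$ on $\Z_3^n$, so that $\dim\ker(B-I)=4$.

Let $(a_1,\dots,a_n)$ be the tuple of the surjection $Q_L\to A$, and choose lifts $x_i\in H$. Then $\beta$ sends $(x_i)$ to $(\tau^{r_i}(x_i))$ for some $r\in\Z_3^n$. By \eqref{tau}, replacing $x_i$ by $\tau^{s_i}(x_i)$ changes $r$ to $r+(B-I)s$. We must show that $r$ lies in the image of $B-I$.

The braid action preserves the product $x_1\cdots x_n\in F$. Hence
\[
x_1t_{a_1}^{r_1}\cdots x_nt_{a_n}^{r_n}=x_1\cdots x_n .
\]
Move the factors from $K$ to the right and write $K$ additively. We get $\sum_i(-1)^{n-i}r_it_{p_i}=0$, where $p_i=(\cdots(a_i*a_{i+1})*\cdots)*a_n$. So for every affine $\phi$ the functional
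\[
\ell_\phi(r)=\sum_i(-1)^i\phi(p_i)\,r_i
\]
vanishes on $r$. This holds for every choice of lifts, so $\ell_\phi$ also vanishes on the image of $B-I$.

The $p_i$ have the same affine span as the $a_i$, namely $A$. The $\ell_\phi$ therefore form a space of dimension 4. This is the whole annihilator of the image of $B-I$, so $r$ lies in that image.
\end{proof}

Theorem \ref{small} does depend on $L$ being classical. The closed welded 4--braid of \cite[Section 4]{MWY} has 81 colorings and a Burnside group that is not free.

We turn to the two counterexamples of \cite{DP1}. The links $L_{2BR}$ and $\hat\gamma\sqcup O$ both have $3^6$ colorings, and both have Burnside groups of order $3^{21}$. Przytycki \cite[Section 1]{Pr} raised the possibility that they are 3--move equivalent.

\begin{theorem}\label{bor}
The links $L_{2BR}$ and $\hat\gamma\sqcup O$ have nonisomorphic Burnside keis. In particular they are not 3--move equivalent.
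\end{theorem}

\begin{proof}
We color both links by a kei built from an exterior algebra, in the manner of Bruck's examples of commutative Moufang loops \cite[Chapter VIII]{Br}. Let $U=\Z_3^4$ and write exterior products by juxtaposition. Let $R=\Z_3\oplus\Lambda^2U\oplus\Lambda^4U$, a commutative ring. On $E=U\times R$ put
\[
(u,m)*(v,n)=\bigl(-u-v,\ -(1+uv)m-(1-uv)n\bigr).
\]
This is a commutative kei. Only distributivity needs comment. For three points $(u,m)$, $(v,n)$, $(w,l)$ put $p=uv$, $q=uw$, $r=vw$. All products of these three elements vanish, and both sides of the distributive law have second coordinate
\[
(1+p-q-r)m+(1-p-q-r)n-(1+q+r)l .
\]

Let $\bar m$ be the constant term of $m\in R$. The map $(u,m)\mapsto u+\bar m\varepsilon$ is a homomorphism onto the kei $\hat U=U\oplus\Z_3\varepsilon$, and we denote it by $z\mapsto\hat z$. Call a homomorphism $Q_L\to E$ \emph{full} if its composite with this map is onto.

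The link $\hat\gamma\sqcup O$ has a full homomorphism. Indeed $Q_{\hat\gamma}$ maps onto $U\times\{0\}$, and we color $O$ by $(0,1)$. We shall show that $L_{2BR}$ has none.

In the usual diagram of the Borromean rings, each ring $i$ has two arcs, and it passes once under each arc of ring $i+1$ (indices modulo 3). Choose one arc of each ring, and let $x_i,y_i$ be the colors of its two parallel copies. Let $\mu_i$ be the map $z\mapsto(z*x_i)*y_i$, acting on the right. If $x_i$ and $y_i$ are named in the appropriate order, a strand colored $z$ on the chosen arc of ring $i$ reaches the other arc with color $z\mu_{i+1}$ by one route, and with color $z\mu_{i+2}^{-1}\mu_{i+1}\mu_{i+2}$ by the other. So the six colors generate, and the relations are
\begin{equation}\label{rel}
z\,\mu_j\mu_l^{-1}=z\,\mu_l^{-1}\mu_j\qquad\text{for }z=x_i,y_i,\quad (j,l)=(i+1,i+2).
\end{equation}

If $x=(v,n)$ and $y=(v-a,n-b)$, the map $z\mapsto(z*x)*y$ is
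\[
(u,m)\longmapsto\bigl(u+a,\ (1+s)m+(1+uv)b+sk\bigr),\qquad s=(u+v)a,\quad k=-n-b .
\]
Take a second map of this kind, with primed data. Apply the two maps to $(u,m)$ in both orders, the unprimed map first and then the primed map first. The first coordinates agree, and the difference of the second coordinates is
\begin{equation}\label{defect}
-aa'(m+n+n')+ea'b-eab'+ss'(k-k')+\theta b+\theta'b' .
\end{equation}
Here $e=u+v+v'$, and the coefficients $\theta=(s'+aa')uv$ and $\theta'=(aa'-s)uv'$ lie in $\Lambda^4U$.

Write $x_i=(v_i,n_i)$ and $y_i=(v_i-a_i,n_i-b_i)$. In \eqref{rel} the unprimed data are $(v_j,n_j,a_j,b_j)$. The primed data, which belong to $\mu_l^{-1}$, are $(v_l-a_l,\,n_l-b_l,\,-a_l,\,-b_l)$.

Suppose that the coloring is full. Put $\hat a_i=\hat x_i-\hat y_i$ and $f=\hat x_1+\hat x_2+\hat x_3$. The six points $\hat x_i,\hat y_i$ affinely span $\hat U$, and $f=(\hat x_1-\hat x_2)+(\hat x_3-\hat x_2)$. So
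\[
\hat a_1,\quad \hat a_2,\quad \hat a_3,\quad f,\quad \hat x_1-\hat x_2
\]
form a basis of $\hat U$.

The $\Lambda^2U$--component of \eqref{defect} is, up to sign, the coefficient of $\varepsilon$ in the 3--vector $\hat a_j\hat a_l(\hat z+\hat x_j+\hat y_l)$. Taking $z=x_i$ and $z=y_i$, we see that $\hat a_j\hat a_lf$ and $\hat a_1\hat a_2\hat a_3$ lie in $\Lambda^3U$. Hence $\hat a_1,\hat a_2,\hat a_3,f$ all lie in $U$ and form a basis of it. Thus $\bar b_i=0$ and $\bar n_1+\bar n_2+\bar n_3=0$. It follows that
\[
\bar n_1-\bar n_2=\bar n_2-\bar n_3=\bar n_3-\bar n_1 .
\]
Call this common value $\delta$. It is nonzero, because $\hat x_1-\hat x_2\notin U$.

The last two terms of \eqref{defect} now vanish. Moreover $ss'=(u+v_j)(u+v_l)a_ja_l$, and $k-k'$ has constant term $-\delta$. Subtract the equation for $z=y_i$ from the equation for $z=x_i$. We obtain
\[
a_2a_3b_1+a_3a_1b_2+a_1a_2b_3=\delta\,(v_j-v_l)\,a_1a_2a_3 .
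\]
The left side does not depend on $i$. Comparing $i=1$ with $i=2$ gives
\[
0=(v_1+v_2-2v_3)\,a_1a_2a_3=f\,a_1a_2a_3 .
\]
This is impossible, since $a_1,a_2,a_3,f$ is a basis of $U$.
\end{proof}

The general statement in Theorem \ref{main} fails if the extra welded move is forbidden. At $A=e^{i\pi/12}$ the absolute value of the Kauffman bracket of a virtual link is unchanged by 3--moves. Take a circle together with $n$ small circles, each meeting it in one classical and one virtual crossing. The Burnside kei is a single point, while the bracket is $(A+A^{-1})^n$. These virtual links therefore lie in infinitely many 3--move classes.

Classical links sit between the two extremes. Theorem \ref{small} suggests a replacement for Conjecture \ref{conj}: every link with at most 81 Fox 3--colorings should reduce to a trivial link through classical diagrams. We have not proved this, even for links that have only the constant colorings. By Theorem \ref{main}, a counterexample could be detected only by an invariant that does not extend to welded links.

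\end{document}
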